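\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\wt}{wt}
\def\Z{\mathbb{Z}}
\def\hT{\widehat{T}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Block compression]{Block Compression of the Ram--Yip Formula for Macdonald and Koornwinder Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenart compressed the Ram--Yip formula for type $A$ Macdonald polynomials of regular weight to a sum over fillings. We prove a compression theorem for all weights, both in type $A$ and for the six-parameter Koornwinder polynomials, symmetric or not. It gives a monomial expansion whose terms are explicit products, indexed by rook placements and partial involutions. For the Koornwinder polynomial of weight $(n,\ldots,2,1)$ there are $2^{O(n^2\log n)}$ terms, whereas the alcove walk formula and its recent compression by Colmenarejo, Gagnon and Ram have $2^{\Theta(n^3)}$. In type $A$ we exhibit regular weights for which the new formula is exponentially shorter than Lenart's.
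\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials \cite{mac} of classical type fall into two families: those of type $A$, and the specializations of the Koornwinder polynomials \cite{koo,sahi}. For the first family, Haglund, Haiman and Loehr \cite{hhl} found a monomial expansion indexed by fillings of a diagram. The formula of Ram and Yip \cite{ry} applies to every root system (see \cite{os} for the Koornwinder case), but it is a much longer sum, indexed by alcove walks. Lenart \cite{len} showed that, in type $A$ and for a regular weight, the walks can be grouped so that each group sums to the weight of one filling.

In type $A$ this has since been extended in several directions. Guo and Ram \cite{gr} compressed the walks for nonsymmetric polynomials with permuted basement. The multiline queue formula of Corteel, Mandelshtam and Williams \cite{cmw} and the tableau formula of Mandelshtam \cite{man} hold for all partitions, and reduce to Lenart's for regular ones; see also \cite{jl,stew}. Less is known in the other types. Lenart \cite{lenbc} treated types $B$ and $C$ at $q=0$, and rhombic staircase tableaux \cite{rst} cover Koornwinder polynomials with parts at most $1$. The closest work to ours is by Colmenarejo, Gagnon and Ram \cite{cgr}, who compress the alcove walk formula for all Koornwinder polynomials. Their rules shorten the stretches of a walk in which one entry of the weight passes a string of zeros. Unlike in type $A$, however, the nonzero entries must also pass each other repeatedly, and each such crossing doubles the number of terms.

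In this paper we compress these crossings too. We lower the largest entries of the weight first, so that they become equal and then travel as one block. We evaluate the sum over walks for a block passing another block, and for a block reflected at an end of the Dynkin diagram. The answers are sums of products, over rook placements and over partial involutions respectively. This gives a formula (Theorem \ref{formula}) and a compression theorem (Theorem \ref{main}) for all weights and all basements, in both families.

For a Koornwinder weight $\mu$ with $\max|\mu_j|=N$, the formula has at most $(n+1)^{2nN}$ terms per basement. It also provides a common denominator with at most $2nN$ binomial factors. The walks, by contrast, can have length of order $n^2N$. In type $A$ the columns of a partition may be removed in any order. One order gives Lenart's number of terms, and others can give exponentially fewer.

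Several ingredients are not ours. The rook weights are essentially the pairing weights of multiline queues \cite{mar,cmw}, and the case of one entry passing a block goes back to \cite[Proposition 4.1]{len}. Lemma \ref{fusion} is the usual fusion argument for the Yang--Baxter and reflection equations, cf.\ \cite{bare}. Exchanges of blocks were used to locate poles in type $A$ in \cite{cgl}. The new ingredients are the evaluation of a block reflection (Proposition \ref{reflect}), and the chains of Section \ref{chains}, along which every step belongs to a block move.

The symmetric polynomials also have formulas of a different nature, based on branching or interpolation \cite{ok,vde}, with which we make no comparison. We do not treat exceptional types or spin weights.

\section{Preliminaries}

We treat two cases together, with $n\ge2$. \emph{Type $A$} means $GL_n$, with weights in $\Z_{\ge0}^n$. \emph{Type $C$} means the Koornwinder case $(C_n^\vee,C_n)$, with weights in $\Z^n$. The conventions are those of \cite{gr} and \cite{cgr}, respectively.

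\subsection{Weyl groups and Hecke operators}

The parameters are $q,t$, and in type $C$ also $t_0,t_n,u_0,u_n$. Put $\tau:=t^{1/2}$, $\kappa:=(t_0t_n)^{1/2}$ and $\br{p}:=p^{-1/2}-p^{1/2}$. We use the alphabet
\[1<2<\cdots<n<\bar n<\cdots<\bar2<\bar1,\qquad \bar{\bar a}=a,\]
in which barred letters occur only in type $C$. Let $\chi(\cdot)$ be $1$ for a true statement and $0$ for a false one. Put $e(a,b):=\chi(a<b)-\chi(a>b)$. When an argument of $e$ is a set, we sum over its elements.

The group $W$ consists of the permutations (type $A$) or the signed permutations (type $C$), written as words $w=w_1\ldots w_n$. For $0<i<n$, the word $ws_i$ is obtained by swapping $w_i$ and $w_{i+1}$. In type $C$, the words $ws_n$ and $ws_0$ are obtained by barring the last and the first letter, respectively. In type $A$, we put $ws_0:=w_2\ldots w_nw_1$.

On Laurent polynomials, let $s_i$ swap $x_i$ and $x_{i+1}$, and let $s_n$ invert $x_n$. The Hecke algebra of $W$ acts by
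\begin{align*}
T_i&=\tau+\tau^{-1}\,\frac{x_{i+1}-tx_i}{x_{i+1}-x_i}\,(s_i-1)\qquad(0<i<n),\\
T_n&=t_n^{1/2}+t_n^{-1/2}\,\frac{(1-t_n^{1/2}u_n^{1/2}x_n)(1+t_n^{1/2}u_n^{-1/2}x_n)}{1-x_n^2}\,(s_n-1).
\end{align*}
It has the usual basis $T_w$, $w\in W$. Let $\tau_w$ be the monomial in $\tau$ and $t_n^{1/2}$ obtained by applying $T_w$ to $1$, and put $\hT_w:=\tau_w^{-1}T_w$.

With $(\alpha_n,\beta_n):=(\br{t_n},\br{t_0})$ and $(\alpha_0,\beta_0):=(\br{u_n},\br{u_0})$, the intertwiners are
\begin{gather*}
R_i(y):=T_i+\frac{\br t}{1-y}\quad(0<i<n),\qquad R_n(y):=T_n+\frac{\alpha_n+\beta_ny}{1-y^2},\\
R_0(y):=\begin{cases}x_1T_1\cdots T_{n-1}&\text{in type $A$},\\ (x_1T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_1)^{-1}+\dfrac{\alpha_0+\beta_0y}{1-y^2}&\text{in type $C$}.\end{cases}
\end{gather*}
We need their braid relations \cite{mac,ry,sto} only for positive indices. These say that $R_i$ and $R_j$ commute if $|i-j|>1$, and that, for $0<i<n-1$,
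\begin{equation}\label{ybe}
\begin{aligned}
R_i(y)R_{i+1}(yz)R_i(z)&=R_{i+1}(z)R_i(yz)R_{i+1}(y),\\
R_{n-1}(y/z)R_n(y)R_{n-1}(yz)R_n(z)&=R_n(z)R_{n-1}(yz)R_n(y)R_{n-1}(y/z).
\end{aligned}
\end{equation}

\subsection{Alcove walks}\label{walks}

Each weight $\nu$ has a spectral vector $\gamma=\gamma(\nu)$. To define it, we list the positions $1,\ldots,n$ in a certain order, and let $r_j$ be the place of $j$ in the list.
\begin{itemize}
\item In type $A$, list them by increasing $\nu_j$, breaking ties from left to right. Put $\gamma_j:=q^{-\nu_j}t^{n-r_j}$.
\item In type $C$, list them by decreasing $|\nu_j|$. Among ties, take first those with $\nu_j\le0$ from left to right, and then the others from right to left. Put $\gamma_j:=(q^{|\nu_j|}t^{n-r_j}\kappa)^{\pm1}$, with the plus sign if and only if $\nu_j\le0$.
\end{itemize}
The table below says when an index $i$ is \emph{admissible} for $\nu$, and defines a weight $s_i\nu$ and a parameter $y_i(\nu)$. The last column shows how $\gamma(s_i\nu)$ arises from $\gamma(\nu)$.
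\[\begin{array}{|l|l|l|l|l|}\hline
i&\text{admissible if}&s_i\nu&y_i&\text{effect on }\gamma\\ \hline
0<i<n&\nu_i<\nu_{i+1}&\nu_i\leftrightarrow\nu_{i+1}&\gamma_i/\gamma_{i+1}&\gamma_i\leftrightarrow\gamma_{i+1}\\
n\ (C)&\nu_n<0&\nu_n\mapsto-\nu_n&\gamma_n&\gamma_n\mapsto\gamma_n^{-1}\\
0\ (C)&\nu_1>0&\nu_1\mapsto1-\nu_1&q^{-1/2}\gamma_1^{-1}&\gamma_1\mapsto q^{-1}\gamma_1^{-1}\\
0\ (A)&\nu_1>0&(\nu_2,\ldots,\nu_n,\nu_1-1)&\text{not used}&\text{not used}\\ \hline
\end{array}\]
For an admissible $i$, the monomial $y_i(\nu)$ contains a positive power of $q$. Note also that
\begin{equation}\label{geom}\nu_j=\nu_{j+1}\quad\Longrightarrow\quad\gamma_j=t\gamma_{j+1}.\end{equation}

Let $E_\mu$ be the nonsymmetric Macdonald or Koornwinder polynomial in which $x^\mu$ has coefficient $1$. We have $E_0=1$. If $i$ is admissible for $\nu$, then $E_\nu$ is a scalar multiple of $R_i(y_i(\nu))E_{s_i\nu}$ \cite{mac,sahi,gr,cgr}. The polynomials $T_wE_\mu$ are, up to scalars, the relative polynomials with \emph{basement} $w$. For a partition $\lambda$, the monic symmetric polynomial is
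\begin{equation}\label{sym}P_\lambda=\sum_{w\in W^\lambda}\tau_wT_wE_\lambda,\end{equation}
where $W^\lambda$ is the set of shortest representatives of $W$ modulo the stabilizer of $\lambda$ \cite[\S5.7]{mac}.

For $1\le a\le n$, put $\xi_a:=\tau^{n+1-2a}x_a$ in type $A$. In type $C$, put $\xi_a:=t^{n-a}t_n^{1/2}x_a$ and $\xi_{\bar a}:=\xi_a^{-1}$. Let
\[g(y;a,b):=\frac{\br t\,y^{\chi(a>b)}}{1-y},\qquad h_i(y;a):=\frac{\alpha_i+\beta_iy}{1-y^2}-\alpha_i\,\chi(a>\bar a).\]
In our normalization, the rule for one step of an alcove walk reads
\begin{equation}\label{step}
\hT_wR_i(y)=\begin{cases}
\tau^{e(w_i,w_{i+1})}\,\hT_{ws_i}+g(y;w_i,w_{i+1})\,\hT_w&0<i<n,\\
t_n^{e(w_n,\bar w_n)/2}\,\hT_{ws_n}+h_n(y;w_n)\,\hT_w&i=n,\\
\xi_{w_1}\hT_{ws_0}+h_0(y;\bar w_1)\,\hT_w&i=0,\text{ type }C,\\
\xi_{w_1}\hT_{ws_0}&i=0,\text{ type }A.
\end{cases}
\end{equation}
A \emph{walk} from $w$ through a product of intertwiners is obtained by applying \eqref{step} to the factors from left to right and choosing one term each time. Choosing the second term is a \emph{fold}. The walk is recorded as a \emph{folding pair} $(w,J)$, where $J$ is the set of folded steps. Its weight $\wt(w,J)$ is the product of the chosen coefficients.

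Applying admissible indices $i_1,i_2,\ldots$ to $\mu$, in any way, leads to $0$. The resulting sequence $(i_1,\ldots,i_L)$ is a reduced word for the shortest element of the extended affine Weyl group that takes $0$ to $\mu$. Let $d=d(\mu):=s_{i_1}\cdots s_{i_L}\in W$, which depends only on $\mu$. Form the product $R_{i_1}\cdots R_{i_L}$, evaluating each factor at the parameter of the weight to which its index is applied.

\begin{theorem}[\cite{ry}; see also \cite{os,gr,cgr}]\label{ryt}
Summing over the walks from $w$ through this product, we have
\[T_wE_\mu=\frac{\tau_w}{\tau_d}\sum_J\wt(w,J).\]
\end{theorem}

\subsection{A new formula in terms of paired fillings}\label{new}

A \emph{run} of a weight is a maximal string of equal consecutive entries. We write $v^k$ for a run of $k$ entries $v$.

\begin{definition}
Let $i$ be admissible for $\nu$. The \emph{block move} at $i$ has parameter $y:=y_i(\nu)$, and changes $\nu$ as follows.
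\begin{itemize}
\item[(X)] If $0<i<n$, the run $v^k$ ending at $i$ and the next run $(v')^l$ are exchanged.
\item[(R)] If $i=n$, the last run $v^k$ becomes $(-v)^k$.
\item[(L)] If $i=0$ in type $C$, the first run $v^k$ becomes $(1-v)^k$.
\item[(O)] If $i=0$ in type $A$, the first run $v^k$ is deleted and $(v-1)^k$ is appended.
\end{itemize}
A \emph{block chain} for $\mu$ is a sequence of block moves $\mu=\nu^0\to\nu^1\to\cdots\to\nu^M=0$.
\end{definition}

A \emph{column} of shape $\nu$ is an element of $W$, taken up to reordering the letters within each run of $\nu$. Thus a column places a set of letters on each run.

\begin{definition}\label{fill}
A \emph{filling} of a block chain is a sequence $\sigma=(C_0,\ldots,C_M)$ of columns of shapes $\nu^0,\ldots,\nu^M$, in which $C_m$ arises from $C_{m-1}$ by the following rule. Let $A$ be the set that $C_{m-1}$ places on $v^k$. In case (X), let $B$ be the set that it places on $(v')^l$.
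\begin{itemize}
\item In case (X), choose $U\subseteq A$ and $V\subseteq B$ of equal size. Put $A':=A\setminus U$ and $B':=B\setminus V$, and replace $(A,B)$ by $(U\cup B',A'\cup V)$.
\item In cases (R) and (L), choose $U\subseteq A$. Put $A':=A\setminus U$, and replace $A$ by $U\cup\overline{A'}$.
\item In case (O), move $A$ to the end, and put $U:=\emptyset$.
\end{itemize}
If runs have merged in $\nu^m$, merge their sets. A \emph{pairing} for the move is a bijection $\pi:U\to V$ in case (X), and an involution $\pi$ of $U$ in the other cases. A \emph{paired filling} is a filling together with a pairing $\pi_m$ for each move.
\end{definition}

The sets $U$ and $V$ are determined by $C_{m-1}$ and $C_m$. We attach to the move the monomial
\[\theta:=\begin{cases}\tau^{e(A',U)+e(A',B')+e(V,B')}&\text{(X)},\\
\tau^{\varepsilon}\prod_{a\in A'}t_n^{e(a,\bar a)/2}&\text{(R)},\\
\tau^{-\varepsilon}\prod_{a\in A'}\xi_a&\text{(L)},\\
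\prod_{a\in A}\xi_a&\text{(O)},\end{cases}
\qquad\text{where}\quad\varepsilon:=e(A',U)+\sum_{\substack{a,b\in A'\\ a<b}}e(a,\bar b).\]

Next we define the weight $\omega(\pi)$ of a pairing. The empty pairing has weight $1$. In case (X), put $U_a:=\{b\in U:b>a\}$ and
\begin{equation}\label{omx}
\omega(\pi):=\prod_{a\in U}\tau^{e(\pi(a),U_a)-e(\pi(a),\pi(U_a))}\,g\bigl(t^{|U_a|}y;a,\pi(a)\bigr).
\end{equation}
In case (R), put $U_a:=\{b\in U:b>a,\ \pi(b)>a\}$. Then $\omega(\pi)$ has one factor for each $a\in U$ with $a\le c:=\pi(a)$. If $U_a$ has $r$ letters, of which $p$ are barred, this factor is
\begin{equation}\label{omr}
\begin{cases}
\tau^{-r}\,\dfrac{\alpha_nt^{p}(t^ry^2)^{\chi(a>\bar a)}+\beta_nt^ry}{1-t^ry^2}&\text{if }a=c,\\[10pt]
\tau^{e(c,U_a)+e(\bar c,U_a)}\,g(t^{r+1}y^2;a,\bar c)&\text{if }a<c.
\end{cases}
\end{equation}
In case (L), apply the rule for (R) to the involution $\bar a\mapsto\overline{\pi(a)}$ of $\overline U$, with $(\alpha_0,\beta_0)$ in place of $(\alpha_n,\beta_n)$.

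\begin{theorem}\label{formula}
In type $A$ or $C$, fix any weight $\mu$ and any block chain for it. For every $w\in W$,
\begin{equation}\label{newf}
T_wE_\mu=\frac{\tau_w}{\tau_d}\sum_{(\sigma,\pi_1,\ldots,\pi_M)}\ \prod_{m=1}^M\theta_m\,\omega(\pi_m),
\end{equation}
where the sum is over the paired fillings with $w\in C_0$. If $\mu=\lambda$ is a partition, then $P_\lambda$ is obtained by multiplying the right side by $\tau_w$ and summing over $w\in W^\lambda$.
\end{theorem}

Each term is a monomial in $x$ times an explicit product. Every denominator involves $q$. Hence \eqref{newf} survives the specializations of $t_0,t_n,u_0,u_n$ that give the Macdonald polynomials of the root systems $B_n$, $C_n$, $BC_n$ and $D_n$ with weights in $\Z^n$ \cite{yy}.

\begin{example}\label{ex}
In type $C$, take $n=2$, $\mu=(1,1)$ and $w=12$. The chain is a single move (L), with $y=q^{1/2}\kappa$ and $\tau_d=\tau t_n$. Put $\eta:=(\alpha_0y^2+\beta_0y)/(1-y^2)$. The five paired fillings give
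\[E_{(1,1)}=x_1x_2+t_n^{-1/2}\eta\,(x_1+x_2)+t_n^{-1}\eta\,\frac{\alpha_0ty^2+\beta_0y}{1-ty^2}+t_n^{-1}\frac{(1-t)y^2}{1-ty^2}.\]
The last two terms come from the two involutions of $U=\{1,2\}$.
\end{example}

\section{The compression phenomenon}

\subsection{Specializing the Ram--Yip formula to block chains}\label{chains}

Every block move is a succession of admissible steps. By \eqref{geom} and the table in Section \ref{walks}, the parameters of these steps are determined by the parameter $y$ of the move.

For (X), renumber the affected positions as $1,\ldots,k+l$. Move the entries of the left run across the right run one at a time, starting with the nearest. The product of the intertwiners is
\begin{equation}\label{xdef}
X_{k,l}(y):=\Psi_k\cdots\Psi_1,\quad \Psi_j:=R_j(t^{k-j}y)R_{j+1}(t^{k-j+1}y)\cdots R_{j+l-1}(t^{k-j+l-1}y).
\end{equation}
For (R), renumber the last $k$ positions as $1,\ldots,k$, and write $K$ for $R_n$. Starting with the last one, each entry crosses the entries already reflected, and is then reflected. The product is
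\begin{equation}\label{kdef}
K_k(y):=\Omega_k\cdots\Omega_1,\quad \Omega_j:=R_j(t^{k-j}y^2)\cdots R_{k-1}(t^{2(k-j)-1}y^2)\,K(t^{k-j}y),
\end{equation}
where $\Omega_k=K(y)$. For (L), take the mirror image of \eqref{kdef}: in the original numbering each $R_i$ is replaced by $R_{n-i}$, with the same argument. For (O), the product is $R_0^k$. In this way a block chain determines a reduced word, to which we apply Theorem \ref{ryt}. Two kinds of chains are of special interest.

\emph{The sweeping chain in type $C$.} Give the integers $0,1,-1,2,-2,\ldots$ the \emph{levels} $0,1,2,3,4,\ldots$. Let $v\neq0$ be the entry of highest level in the current weight.
\begin{itemize}
\item If $v>0$, it is the largest entry. Move the rightmost run of $v$'s to the left end by moves (X), and apply (L).
\item If $v<0$, it is the smallest entry. Move the leftmost run of $v$'s to the right end by moves (X), and apply (R).
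\end{itemize}
The moving run absorbs all the other $v$'s on its way, so this \emph{sweep} lowers the highest level by one. We repeat it until we reach $0$.

\begin{example}\label{strict}
Let $\lambda_1>\cdots>\lambda_n>0$, and put $\zeta_i:=q^{\lambda_i}t^{n-i}\kappa$. The sweeping chain removes the columns $j=\lambda_1,\ldots,1$ of the Young diagram in this order. Put $k:=\lambda'_j$ and $z:=q^{j-1}t^{n-k}\kappa$. To remove column $j>1$, a run of length $k$ makes the following moves:
\begin{itemize}
\item (L), with $y=q^{1/2}z$;
\item (X) past $\lambda_i$ for $i=k+1,\ldots,n$, with $y=z\zeta_i$;
\item (R), with $y=z$;
\item (X) past $\lambda_i$ for $i=n,\ldots,\lambda'_{j-1}+1$, with $y=z/\zeta_i$.
\end{itemize}
For $j=1$ only the first move occurs.
\end{example}

\emph{Column chains in type $A$.} A column of any height $k<n$ can be removed from the Young diagram of a partition. Apply (O) to the runs in the first $k$ rows. Then move these runs, in order, to the left past all runs of smaller entries. Thus every ordering of the columns of a partition with $\lambda_n=0$ gives a block chain.

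\subsection{The filling map}

Fix a block chain. For a folding pair $(w,J)$, let $w^m\in W$ be the word reached at the end of the $m$th move, so that $w^0=w$.

\begin{definition}
The \emph{filling map} $f$ sends $(w,J)$ to $(C_0,\ldots,C_M)$, where $C_m$ is the column of shape $\nu^m$ that contains $w^m$.
\end{definition}

During a move (X), a walk only permutes the letters of $A\cup B$. During (R) or (L), it only permutes and bars the letters of $A$. During (O) it has no choices. Hence $f(w,J)$ is a filling.

\begin{example}
In Example \ref{ex} the reduced word is $(0,1,0)$. The sets $J=\emptyset$ and $J=\{1\}$ give $U=\emptyset$ and $U=\{1\}$. The sets $\{3\}$, $\{1,2\}$, $\{2,3\}$ give $U=\{2\}$. The sets $\{2\}$, $\{1,3\}$, $\{1,2,3\}$ give $U=\{1,2\}$.
\end{example}

\subsection{Compressing the Ram--Yip formula}

Our main result evaluates the sum over each fiber of $f$.

\begin{theorem}\label{main}
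In type $A$ or $C$, let $\sigma=(C_0,\ldots,C_M)$ be a filling of any block chain, and let $w\in C_0$. Then $\sigma=f(w,J)$ for some $J$, and
\[\sum_{J\,:\,f(w,J)=\sigma}\wt(w,J)=\prod_{m=1}^M\Bigl(\theta_m\sum_{\pi_m}\omega(\pi_m)\Bigr),\]
where $\pi_m$ ranges over the pairings for the $m$th move.
\end{theorem}

The proof is in Section \ref{proofs}. Theorem \ref{formula} follows from this result, Theorem \ref{ryt} and \eqref{sym}.

We now count terms. A move (X) offers $\rho(k,l):=\sum_r\binom kr\binom lr r!$ choices of $(U,V,\pi)$, which is the number of rook placements on a $k\times l$ board. A move (R) or (L) offers $\iota(k)$ choices of $(U,\pi)$, where $\iota(k)=2,5,14,43,142,\ldots$ counts the involutions of subsets of a $k$-set. These numbers replace $2^{kl}$ and $2^{k(k+1)/2}$, and their product over the chain is the number of terms in \eqref{newf}. Recording the partner of each letter, if it has one, gives
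\begin{equation}\label{bounds}\rho(k,l)=\rho(l,k)\le(k+1)^l,\qquad\iota(k)\le(k+1)^k.\end{equation}

\begin{corollary}\label{corc}
In type $C$, let $H\le2\max|\mu_i|$ be the highest level of an entry of $\mu$, and let $k_j$ be the number of entries of level at least $j$.
\begin{enumerate}
\item For the sweeping chain, \eqref{newf} has at most $\prod_{j=1}^H(k_j+1)^n\le(n+1)^{nH}$ terms.
\item There is a product $D_\mu$ of at most $nH$ binomials such that, for all $w$, the coefficients of $D_\mu T_wE_\mu$ are Laurent polynomials over $\Z$ in the square roots of the parameters. It has the factor $\prod_{r=0}^{\min(k,l)-1}(1-t^ry)$ for each move {\rm(X)} of the sweeping chain, and $\prod_{r=0}^{k-1}(1-t^ry^2)$ for each move {\rm(R)} or {\rm(L)}.
\end{enumerate}
\end{corollary}

\begin{proof}
In the sweep at level $j$, the moving run has length at most $k_j$. It passes each of the other $n-k_j$ entries at most once, and it is reflected once. Now (1) follows from \eqref{bounds}. The denominators in \eqref{omx} or \eqref{omr} for one pairing are distinct members of the product listed for its move. These products have at most $(n-k_j)+k_j$ factors in each sweep, which gives (2).
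\end{proof}

For the symmetric polynomials, denominators were studied by other means in \cite[\S5]{rains}.

Consider $\mu=(n,\ldots,2,1)$ in type $C$. The walks have length $L=\frac13n(n+1)(2n+1)-n^2$. By Example \ref{strict}, the number of terms in \eqref{newf} is
\[N_n=\iota(n)\prod_{k=1}^{n-1}\iota(k)^2(k+1)^{2(n-k)-1}\le(n+1)^{2n^2}.\]
The first few compression factors $2^L/N_n$ are listed below.
\[\begin{array}{|c|c|r|r|}\hline
\mu&2^L&N_n&2^L/N_n\\ \hline
(2,1)&2^{6}&40&1.6\\
(3,2,1)&2^{19}&33{,}600&15.6\\
(4,3,2,1)&2^{44}&2{,}912{,}716{,}800&6.0\cdot10^3\\
(5,4,3,2,1)&2^{85}&\approx5.1\cdot10^{16}&7.6\cdot10^8\\ \hline
\end{array}\]

The two rules of \cite{cgr} replace the $2^k$ terms of a section of size $k$ by $k+1$ and $k^2$ terms. Savings of these orders also come from our moves with a run of length one. Passing $l$ zeros gives $l+1$ terms, while passing them, reflecting and returning gives $2(l+1)^2$.

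However, no rule that leaves the crossings of nonzero entries uncompressed can approach $N_n$, whatever reduced word is used. Indeed, let $i<j$, and consider whichever of the entries $\mu_i,\mu_j$ becomes zero first. Before it does, it travels from one end to the other at least $2(\mu_j-1)=2(n-j)$ times, crossing the other entry each time. This gives at least $2\binom n3$ crossings of nonzero entries, and so at least $4^{\binom n3}$ terms.

We turn to the setting of \cite{len}, where $\lambda_1>\cdots>\lambda_n=0$ in type $A$. Filling the columns in turn, each from the top, shows that Lenart's formula has $n!\prod_{j\ge2}(n+1-\lambda'_{j-1})^{\lambda'_j}$ terms. Our formula for $P_\lambda$ has the same number when the tallest remaining column is always removed. Indeed, in removing column $j-1$, each of $\lambda_j'$ entries passes a run of $n-\lambda'_{j-1}$ zeros. Other orders can do better.

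\begin{corollary}
In type $A$, fix $2\le k<n$, and let $\lambda=(n-1,\ldots,1,0)+(N^k,0^{n-k})$. As $N\to\infty$, a suitable column chain gives a formula for $P_\lambda$ with $O(\rho(k,n-k)^N)$ terms. Lenart's formula has at least $(n-k+1)^{kN}$ terms, and $\rho(k,n-k)<(n-k+1)^k$.
\end{corollary}

\begin{proof}
First remove the $n-2$ columns of height other than $k$, in a number of steps bounded independently of $N$. The remaining rectangle needs $N$ moves (X), each with $\rho(k,n-k)$ choices. In Lenart's count, $N$ of the factors equal $(n-k+1)^k$. The last inequality is strict because, for $k\ge2$, some partial function from a $k$-set to an $(n-k)$-set is not injective.
\end{proof}

For example, the largest entry in the table of \cite{len} is $552{,}960$, for $\lambda=(5,4,2,1,0)$. Removing the columns in the order of heights $4,3,1,2,2$ gives $5!\cdot8\cdot9\cdot4\cdot13=449{,}280$ terms.

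\section{The proof of Theorem \ref{main}}\label{proofs}

Until the final proof, $y$ is an indeterminate, and positions are numbered as in \eqref{xdef} and \eqref{kdef}. Letters in other positions do not move and are omitted. For a product $\Phi$ of intertwiners and a set $C$ of words, let $\Phi[w\to C]$ be the total weight of the walks from $w$ through $\Phi$ that end in $C$. For $\Phi$ in the Hecke algebra of $W$, this is the sum of the coefficients of the $\hT_{w'}$, $w'\in C$, in $\hT_w\Phi$.

A set of letters $A$ also stands for the set of its orderings. A pair $(A,B)$ stands for the set of words consisting of an ordering of $A$ followed by an ordering of $B$.

\begin{lemma}\label{fusion}
Let $|D|=l$ and $|D'|=k$. Then $X_{k,l}(y)[w\to(D,D')]$ is unchanged if the first $k$ letters of $w$, or its last $l$ letters, are permuted. Likewise, $K_k(y)[w\to D']$ is unchanged if the $k$ letters of $w$ are permuted.
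\end{lemma}

\begin{proof}
For a vector $\gamma$ of indeterminates and a reduced word $v=s_{i_1}s_{i_2}\cdots$ in $W$ with positive indices, put
\[R_v(\gamma):=R_{i_1}(y_{i_1}(\gamma))\,R_{i_2}(y_{i_2}(s_{i_1}\gamma))\cdots,\]
with $y_i$ and the action on $\gamma$ as in the table of Section \ref{walks}. By \eqref{ybe}, this does not depend on the reduced word.

The product $\Phi$ in the lemma is a specialization of some $R_v(\gamma)$. For $X_{k,l}(y)$, the element $v$ exchanges the two blocks, and $\gamma=(t^{k-1}y,\ldots,y,1,\ldots,t^{1-l})$. For $K_k(y)$, it reverses and bars the block, and $\gamma=(t^{k-1}y,\ldots,y)$.

Let $j$ and $j+1$ lie in one of the initial blocks. Then $s_jv$ is longer than $v$, and $s_jv=vs_{j'}$, where $j'$ and $j'+1$ lie in one of the final blocks. In each initial and each final block, consecutive spectral entries have ratio $t$. Computing $R_{s_jv}(s_j\gamma)$ from the two factorizations therefore gives
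\[R_j(t^{-1})\,\Phi=R_v(s_j\gamma)\,R_{j'}(t^{-1}).\]
No pole is met, since all the parameters in $R_v(s_j\gamma)$ involve $y$. By \eqref{step},
\[\hT_wR_j(t^{-1})=\tau^{e(w_j,w_{j+1})}(\hT_{ws_j}-\hT_w).\]
Hence $(\hT_{ws_j}-\hT_w)\Phi$ is a linear combination of differences $\hT_{w's_{j'}}-\hT_{w'}$. The target set of words is stable under $s_{j'}$, so the sum of the coefficients over it is zero.
\end{proof}

We may thus replace the starting word by a set or a pair of sets. More importantly, we may order the starting word to suit the target.

\begin{proposition}\label{exchange}
With the notation of Section \ref{new} for a move {\rm(X)},
\[X_{k,l}(y)\bigl[(A,B)\to(U\cup B',A'\cup V)\bigr]=\theta\sum_{\pi}\omega(\pi),\]
where $\pi$ ranges over the bijections $U\to V$.
\end{proposition}

\begin{proof}
Let $s:=|U|$, and put $Z(U,V):=X_{s,s}(y)[(U,V)\to(U,V)]$, with $Z(\emptyset,\emptyset)=1$.

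\emph{Step 1: the left side equals $\theta Z(U,V)$.} By Lemma \ref{fusion}, we may start from a word that lists $A',U,V,B'$ in this order. We claim that a contributing walk has no fold in $\Psi_1,\ldots,\Psi_{k-s}$.

Let $j\le k-s$, and assume the claim for $\Psi_1,\ldots,\Psi_{j-1}$. The $j$th letter of the starting word is untouched before $\Psi_j$. If $\Psi_j$ has a fold, it leaves this letter in one of the positions $j,\ldots,j+l-1$. The unfolded product $\Psi_{j-1}\cdots\Psi_1$ then takes it to one of the first $l$ positions. This is impossible for a letter of $A'$, and the claim follows.

Label the factor $R_{k-p+p'}(t^{p+p'}y)$ of \eqref{xdef} by $(p,p')$, where $0\le p<k$ and $0\le p'<l$. We have shown that all folds have $p<s$. Commuting distant factors changes neither the weight nor the end of a walk with given folded labels. Such commutations regroup $X_{k,l}(y)$ as the product of the strings $R_{k+p'}R_{k+p'-1}\cdots R_{1+p'}$ for $p'=0,\ldots,l-1$. The same argument, applied from the right to the letters of $B'$, shows that all folds have $p'<s$.

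The factors with $p,p'<s$ can be commuted to the front, where they form $X_{s,s}(y)$ acting on the letters of $U\cup V$. The other factors are unfolded. They turn a word $A'DD'B'$ with $|D|=|D'|=s$ into $DB'A'D'$. So $D$ and $D'$ must be orderings of $U$ and $V$. In these last steps $A'$ crosses $U$ and $B'$, and $V$ crosses $B'$. Their weight is therefore $\theta$, which completes Step 1.

For $k=1$ and $c\in B$, Step 1 gives
\begin{equation}\label{one}
\begin{aligned}
X_{1,l}(y)\bigl[(\{a\},B)\to(B,\{a\})\bigr]&=\tau^{e(a,B)},\\
X_{1,l}(y)\bigl[(\{a\},B)\to(\{a\}\cup(B\setminus\{c\}),\{c\})\bigr]&=\tau^{e(c,B)}g(y;a,c).
\end{aligned}
\end{equation}

\emph{Step 2: $Z(U,V)=\sum_\pi\omega(\pi)$.} Let $a:=\min U$, $S:=U\setminus\{a\}$ and $r:=|S|$. We have
\[X_{r+1,r+1}(y)=X_{r,r+1}(y)\,X_{1,r+1}(t^ry),\]
where the first factor fixes the first position, and the second fixes the last $r$ positions. Start with $a$ in the first position. To contribute, a walk must take $(S,V)$ to $(S\cup\{c\},V\setminus\{c\})$ in the first factor, for some $c\in V$. By Step 1, this has total weight $\tau^{-e(c,V\setminus\{c\})}Z(S,V\setminus\{c\})$. The second factor must then bring $c$ to position $r+1$. By \eqref{one},
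\[Z(U,V)=\sum_{c\in V}\tau^{e(c,S)-e(c,V\setminus\{c\})}\,g(t^ry;a,c)\,Z(S,V\setminus\{c\}).\]
Setting $\pi(a)=c$ and iterating gives the sum of the products \eqref{omx}.
\end{proof}

\begin{proposition}\label{reflect}
With the notation of Section \ref{new} for a move {\rm(R)},
\[K_k(y)\bigl[A\to U\cup\overline{A'}\,\bigr]=\theta\sum_\pi\omega(\pi),\]
where $\pi$ ranges over the involutions of $U$. The same holds for a move {\rm(L)}, with the mirror image of $K_k(y)$.
\end{proposition}

\begin{proof}
Let $s:=|U|$, and put $Z(U):=K_s(y)[U\to U]$, with $Z(\emptyset)=1$.

\emph{Step 1: the left side equals $\theta Z(U)$.} Start from a word that lists $A'$ and then $U$. Let $j\le k-s$, and assume that a contributing walk has no fold in $\Omega_1,\ldots,\Omega_{j-1}$. These factors then bar only the first $j-1$ letters of the starting word. The $j$th letter is untouched before $\Omega_j$, so it must be barred during $\Omega_j$. This forces $\Omega_j$ to have no fold.

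By induction, all folds lie in $\Omega_k\cdots\Omega_{k-s+1}=K_s(y)$, which must take $U$ to $U$. In the remaining steps, each $a\in A'$ crosses $U$ and the letters $\bar b$ with $b\in A'$ already reflected, and is then barred. Since $e(a,\bar b)=e(b,\bar a)$, these steps have weight $\theta$.

\emph{Step 2: $Z(U)=\sum_\pi\omega(\pi)$.} Let $a:=\min U$, $S:=U\setminus\{a\}$, $r:=|S|$ and $z:=t^ry^2$. By \eqref{kdef},
\[K_{r+1}(y)=K_r(y)\,X_{1,r}(z)\,K(t^ry),\]
where $K_r(y)$ fixes the first position. Start with $a$ in that position. The middle factor bars no letter, and the last factor bars at most one. So there are two cases.

\emph{Case 1: $K_r(y)$ takes $S$ to $S$.} This has total weight $Z(S)$. The middle factor may bring any letter to the last position, and the last step must be a fold. Write $S=\{c_1<\cdots<c_r\}$, so that $e(c_j,S)=r+1-2j$. By \eqref{one}, the last two factors contribute
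\begin{equation}\label{tele}
\tau^r\Bigl(h_n(t^ry;a)+\sum_{j=1}^r\frac{t^{-j}-t^{1-j}}{1-z}\,h_n(t^ry;c_j)\Bigr).
\end{equation}
Here
\[h_n(t^ry;c)=\frac{\alpha_n+\beta_nt^ry}{1-t^rz}-\alpha_n\chi(c>\bar c).\]
The coefficients of all the $h_n$ inside the parentheses in \eqref{tele} add up to
\[1+\frac{t^{-r}-1}{1-z}=\frac{t^{-r}(1-t^rz)}{1-z}.\]
Let $S$ have $p$ barred letters. If $a$ is unbarred, the barred letters of $U$ are $c_{r-p+1},\ldots,c_r$, and their coefficients add up to $t^{-r}(1-t^p)/(1-z)$. If $a$ is barred, then all letters of $U$ are barred and $p=r$. In both situations, the coefficients of the barred letters add up to $t^{-r}(1-t^pz^{\chi(a>\bar a)})/(1-z)$. Hence \eqref{tele} equals
\[\tau^{-r}\,\frac{\alpha_nt^pz^{\chi(a>\bar a)}+\beta_nt^ry}{1-z}.\]
Thus this case contributes $Z(S)$ times the first expression in \eqref{omr}, with $U_a=S$.

\emph{Case 2: $K_r(y)$ takes $S$ to $S'\cup\{\bar c\}$, where $c\in S$ and $S':=S\setminus\{c\}$.} By Step 1, this has total weight $\tau^{e(c,S')}t_n^{e(c,\bar c)/2}Z(S')$. The middle factor must bring $\bar c$ to the last position. By \eqref{one}, this has weight $\tau^{e(\bar c,S')}g(z;a,\bar c)$. The last step must turn $\bar c$ into $c$, with weight $t_n^{-e(c,\bar c)/2}$. The product is
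\[\tau^{e(c,S')+e(\bar c,S')}\,g(t^{|S'|+1}y^2;a,\bar c)\,Z(S').\]
This is $Z(S')$ times the second expression in \eqref{omr}, with $U_a=S'$.

Set $\pi(a)=a$ in Case 1, and let $\pi$ swap $a$ and $c$ in Case 2. Induction on $|U|$ now completes Step 2.

\emph{Step 3: the move {\rm(L)}.} The map $w_1\ldots w_n\mapsto\bar w_n\ldots\bar w_1$ takes the walks of (L) from $A$ bijectively to the walks of (R) from $\overline A$. It replaces $U$ by $\overline U$, and $\varepsilon$ by $-\varepsilon$. By \eqref{step}, it preserves the weights of the steps with $0<i<n$. It also matches the weights of the folds at $0$ and at $n$, once $(\alpha_n,\beta_n)$ is replaced by $(\alpha_0,\beta_0)$.

At either end, barring the same letter twice has weight $1$. So the unfolded steps at the end contribute the same factor to every walk with the given target. This factor is $\prod_{a\in A'}\xi_a$ for (L), and the power of $t_n$ in $\theta$ for (R). After dividing by it, the identity for (R) is a polynomial identity in the independent quantities $\alpha_n,\beta_n$ over $\mathbb Q(\tau,y)$. Substituting $\alpha_0,\beta_0$ for them gives the identity for (L).
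\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Let $\Phi_m$ be the product of the intertwiners of the $m$th move. Cutting the walks at the ends of the moves, we obtain
\begin{equation}\label{multi}
\sum_{J\,:\,f(w,J)=\sigma}\wt(w,J)=\sum_{w^1\in C_1}\cdots\sum_{w^M\in C_M}\ \prod_{m=1}^M\Phi_m\bigl[w^{m-1}\to\{w^m\}\bigr].
\end{equation}
We claim that, for every $w^{m-1}\in C_{m-1}$,
\[\Phi_m[w^{m-1}\to C_m]=\theta_m\sum_{\pi_m}\omega(\pi_m).\]
For (O), this is immediate from \eqref{step}. In the other cases, the letters outside the moving runs stay in place. Hence a walk ends in $C_m$ exactly when the moving runs receive the sets prescribed in Definition \ref{fill}, whether or not runs merge. The claim is then Proposition \ref{exchange} or \ref{reflect}, with $y$ specialized to the parameter of the move. No denominator vanishes, because this parameter contains a positive power of $q$.

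The right side of the claim does not depend on $w^{m-1}$. Summing \eqref{multi} over $w^M$, then over $w^{M-1}$, and so on, gives the stated product.

Finally, take all parameters in $(0,1)$, with $q$ sufficiently small, and set all $x_i=1$. Then every $\theta_m$ and $\omega(\pi_m)$ is positive. So the sum over the fiber is nonzero, and the fiber is nonempty.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bare} A.~Babichenko and V.~Regelskis. On boundary fusion and functional relations in the Baxterized affine Hecke algebra. {\tt arXiv:1305.1941}.

\bibitem{cgl} C.~Carr\'e, U.~Goncalves, and J.-G.~Luque. Hunting the poles in the staircases. {\tt arXiv:2601.12881}.

\bibitem{cgr} L.~Colmenarejo, L.~Gagnon, and A.~Ram. Formulas for Koornwinder polynomials. {\tt arXiv:2608.02810}.

\bibitem{cmw} S.~Corteel, O.~Mandelshtam, and L.~Williams. From multiline queues to Macdonald polynomials via the exclusion process. {\em Amer. J. Math.}, 144:395--436, 2022.

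\bibitem{rst} S.~Corteel, O.~Mandelshtam, and L.~Williams. Rhombic staircase tableaux and Koornwinder polynomials. {\tt arXiv:2312.17469}.

\bibitem{vde} J.~F. van Diejen and E.~Emsiz. Branching formula for Macdonald--Koornwinder polynomials. {\em J. Algebra}, 444:606--614, 2015.

\bibitem{gr} W.~Guo and A.~Ram. Comparing formulas for type $GL_n$ Macdonald polynomials. {\tt arXiv:2104.02942}.

\bibitem{hhl} J.~Haglund, M.~Haiman, and N.~Loehr. A combinatorial formula for Macdonald polynomials. {\em J. Amer. Math. Soc.}, 18:735--761, 2005.

\bibitem{jl} E.~Y. Jin and X.~Lin. Combinatorial formulas for Macdonald polynomials by superizations. {\tt arXiv:2602.12672}.

\bibitem{koo} T.~H. Koornwinder. Askey--Wilson polynomials for root systems of type $BC$. {\em Contemp. Math.}, 138:189--204, 1992.

\bibitem{len} C.~Lenart. On combinatorial formulas for Macdonald polynomials. {\em Adv. Math.}, 220:324--340, 2009. {\tt arXiv:0804.4716}.

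\bibitem{lenbc} C.~Lenart. Haglund--Haiman--Loehr type formulas for Hall--Littlewood polynomials of type $B$ and $C$. {\em Algebra Number Theory}, 4:887--917, 2010.

\bibitem{mac} I.~G. Macdonald. {\em Affine Hecke Algebras and Orthogonal Polynomials}. Cambridge University Press, 2003.

\bibitem{man} O.~Mandelshtam. Probabilistic operators for non-attacking tableaux and a compact formula for the symmetric Macdonald polynomials. {\tt arXiv:2401.17223}.

\bibitem{mar} J.~B. Martin. Stationary distributions of the multi-type ASEP. {\em Electron. J. Probab.}, 25, 2020.

\bibitem{ok} A.~Okounkov. $BC$-type interpolation Macdonald polynomials and binomial formula for Koornwinder polynomials. {\em Transform. Groups}, 3:181--207, 1998.

\bibitem{os} D.~Orr and M.~Shimozono. Specializations of nonsymmetric Macdonald--Koornwinder polynomials. {\em J. Algebraic Combin.}, 47:91--127, 2018.

\bibitem{rains} E.~M. Rains. $BC_n$-symmetric polynomials. {\em Transform. Groups}, 10:63--132, 2005.

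\bibitem{ry} A.~Ram and M.~Yip. A combinatorial formula for Macdonald polynomials. {\em Adv. Math.}, 226:309--331, 2011.

\bibitem{sahi} S.~Sahi. Nonsymmetric Koornwinder polynomials and duality. {\em Ann. of Math.}, 150:267--282, 1999.

\bibitem{stew} A.~P. Stewart. Compression formula for nonattacking fillings of non-symmetric Macdonald polynomials. {\tt arXiv:2610.29950}.

\bibitem{sto} J.~V. Stokman. Koornwinder polynomials and affine Hecke algebras. {\tt arXiv:math/0002090}.

\bibitem{yy} K.~Yamaguchi and S.~Yanagida. Specializing Koornwinder polynomials to Macdonald polynomials of type $B,C,D$ and $BC$. {\tt arXiv:2105.00936}.

\end{thebibliography}

\end{document}
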